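# Exact detection rates for semimartingale goodness-of-fit tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodness-of-fit testing for volatility models can be reduced to detecting a semimartingale in $n$ noisy observations. Bull (2017) showed that the minimax detection rate in supremum norm lies between $n^{-1/4}$ and $n^{-1/4}(\log n)^{1/2}$. We prove that, under the same assumptions, it is exactly $(\log n/n)^{1/4}$. We also find the exact rates for averages over dyadic intervals, and in $L^p$ for $p<6$. For a simple null hypothesis, we find the rate in every $L^p$ without assuming jumps of finite variation. For composite nulls, we show that this assumption cannot be dropped.

## 1 Introduction

Parametric volatility models are widely used to price and hedge financial assets, but a model which is slightly wrong can be hard to expose from a single price path. In this paper, we ask how small an error a goodness-of-fit test can detect, when the true volatility is a general semimartingale.

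Dette and von Lieres und Wilkau (2003) detect misspecified volatility at the rate $n^{-1/4}$ in $L^2$, and Dette and Podolskij (2008) at the rate $n^{-1/2}$ in a fixed direction. Minimax rates over Hölder classes are known for some specific problems (Reiß et al., 2014; Bibinger et al., 2015). Most recently, Brutsche and Riepl (2026) found the exact rate and constant for testing constancy of a deterministic Hölder volatility. They leave random volatility and general parametric nulls for future work.

The closest work to ours is Bull (2017), whose framework we adopt. As an example, suppose we observe $dX_t=b_t\,dt+\sqrt{\mu_t}\,dB_t$ at the times $t_i=i/n$, and wish to test a model $\mu_t=\mu(\theta,t,X_t)$. The variables $Y_i=n(X_{t_{i+1}}-X_{t_i})^2$ are noisy observations of $\mu_{t_i}$. After standardising by the model, they consist of martingale noise plus a semimartingale signal $S_t(\theta)$, which vanishes if the model is correct.

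Bull's wavelet test detects $S(\hat\theta)$ at the rate $n^{-1/4}(\log n)^{1/2}$ in supremum norm, and at the rate $(\log n/n)^{1/2}$ for normalised dyadic averages. His lower bounds are $n^{-1/4}$ and $n^{-1/2}$. We will close both gaps. The supremum-norm rate is $(\log n/n)^{1/4}$, so both of the earlier bounds can be improved. The rate for dyadic intervals of length $2^{-j}$ is $((1+j)/n)^{1/2}$. We will also show that the $L^2$ rate is $n^{-1/3}$, and extend this result to other $L^p$ norms.

The supremum-norm rate is the classical one for $\frac12$-Hölder functions (Ingster and Suslina, 2003). Brownian paths are not $\frac12$-Hölder, however, and Lévy's modulus of continuity accounts for the extra logarithm in Bull's bound. For fixed $\theta$, we can avoid this modulus by stopping the signal when it first becomes large. The main difficulty is that $\hat\theta$ depends on the whole sample. The process $S(\hat\theta)$ is then not adapted, and a union bound over $\theta$ brings the logarithm back.

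We therefore track the set of parameters not yet rejected, as in the halving algorithm of online learning (Littlestone, 1988). Where enough of them disagree with $\hat\theta$, we test on a finer scale; such places are few, so this costs little. Where nearly all of them are wrong together, the set is likely to collapse. This can happen only a few times, so stopping-time arguments apply again.

In Section 2 we state our assumptions. In Section 3 we construct our tests and give our results, and in Section 4 we prove them.

## 2 Semimartingale detection problems

We call $t_0,\dots,t_n$ the *grid times*.

**Assumption 1.** On a filtered probability space, $W_t=(\mu_t,X_t)\in\mathbb R\times\mathbb R^q$ is adapted and right-continuous. For $0\le i<n$, we observe $\mathcal F_{t_{i+1}}$-measurable variables $Y_i$ and $\hat X_i$. For constants $L,\varepsilon>0$ and all $t\le u$,
$$|W_t|\le L,\qquad |\mathbb E[W_u-W_t\mid\mathcal F_t]|\le L(u-t),\qquad \mathbb E[|W_u-W_t|^2\mid\mathcal F_t]\le L(u-t),$$
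$$|\mathbb E[Y_i\mid\mathcal F_{t_i}]-\mu_{t_i}|\le Ln^{-1/2},\qquad \mathbb E[|Y_i|^{4+\varepsilon}\mid\mathcal F_{t_i}]\le L,\qquad \mathbb E[|\hat X_i-X_{t_i}|^2\mid\mathcal F_{t_i}]\le L/n.$$

The model consists of known functions $\mu(\theta,t,x)$ and $\sigma(\theta,t,x)>0$, with $\theta$ in a closed set $\Theta\subseteq\mathbb R^d$. They are Lipschitz in $\theta$, continuously differentiable in $t$, and twice continuously differentiable in $x$, with bounds uniform on compact sets. We also have an estimate $\hat\theta\in\Theta$.

Under $H_0$, for some $\theta_0\in\Theta$,
$$\mu_t=\mu(\theta_0,t,X_t),\qquad |\operatorname{Var}[Y_i\mid\mathcal F_{t_i}]-\sigma^2(\theta_0,t_i,X_{t_i})|\le Ln^{-1/4},\qquad \hat\theta-\theta_0=O_p(n^{-1/2}).$$
Under $H_1$, we assume only that $\hat\theta=O_p(1)$.

**Assumption 2.** We have $W_t=W_0+\int_0^tb_u\,du+V_t+\sum_{u\le t}\Delta W_u$. Here $|b|\le L$, the process $V$ is a continuous martingale with $d\operatorname{tr}\langle V\rangle_t\le L\,dt$, and the jumps have a compensator $\nu_t(dx)\,dt$ with $\int|x|\,\nu_t(dx)\le L$.

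These conditions follow from Assumptions 1 and 2 of Bull (2017), taking right-continuous versions of the processes. That paper verifies Assumption 1 for models with local volatility, jumps, microstructure noise and stochastic volatility. Note that the signal may depend on past noise, and that $\hat\theta$ is essentially arbitrary under $H_1$.

The signal is
$$S_t(\theta)=\frac{\mu_t-\mu(\theta,t,X_t)}{\sigma(\theta,t,X_t)},$$
and $\|\cdot\|_p$ denotes the norm of $L^p[0,1]$. Limits are *uniform* if they hold uniformly over all experiments with given model functions, constants and $O_p$ bounds.

We say that critical regions $C_n$ *detect* events $E_n$ if $\mathbb P[E_n\setminus C_n]\to0$ uniformly under $H_1$. The events are *undetectable* if no regions with $\limsup_n\sup_{H_0}\mathbb P[C_n]<1$ detect them.

## 3 Multiscale detection tests

Set
$$\ell=\log n,\qquad r=(\ell/n)^{1/4},\qquad \rho_{n,p}=\begin{cases}n^{-1/3},&1\le p<6,\\ r^{1+2/p},&6\le p\le\infty.\end{cases}$$
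A *dyadic* number is an integer power of two. Let $h$ be the dyadic number in $(r^2/2,r^2]$, and $s_*$ the largest dyadic number not exceeding $\ell^{1/4}$. We call the dyadic intervals $[kh,(k+1)h)$ *windows*.

For a dyadic interval $I\subseteq[0,1)$ containing $n_I$ grid times, define
$$z_I(\theta)=n_I^{-1/2}\sum_{t_i\in I}\frac{Y_i-\mu(\theta,t_i,\hat X_i)}{\sigma(\theta,t_i,\hat X_i)},\qquad \hat\mu_I(\theta)=n_I^{-1}\sum_{t_i\in I}\mu(\theta,t_i,\hat X_i).$$

We first discretise the parameter. Partition $\mathbb R^d$ into unit cubes, and each of these into $\lceil\sqrt n\rceil^d$ equal subcubes. Fix one point of $\Theta$ in each subcube which meets $\Theta$. Let $\underline\theta$ be the point in the subcube containing $\hat\theta$, and $\Theta_n$ the set of points in the same unit cube. Then $|\Theta_n|\le n^d$.

The *survivors* at time $t$ are
$$A_t=\{\theta\in\Theta_n:|z_I(\theta)|\le3\sqrt\ell\text{ for all windows }I\subseteq[0,t)\}.$$
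These sets decrease in $t$ and are constant on each window. For $I$ within a window, we write $A_I$ for their common value on $I$.

Now take dyadic numbers $s\in[2,s_*]$ and $g\in[h,1]$, and three consecutive dyadic intervals $I'',I',I$ of length $h/s$. We say $I$ is *$(s,g)$-flagged* for $\theta$ if at least a fraction $e^{-\ell/s}$ of the points $\theta'\in A_{I''}$ satisfy
$$|\hat\mu_{I'}(\theta')-\hat\mu_{I'}(\theta)|>g.$$
Whether $I$ is flagged depends only on observations made before $I$.

We *reject* a point $\theta\in\Theta_n$ if any of the following holds, and otherwise *accept* it.

- **(R1)** For some dyadic interval $I$ with $|I|\ge h$, we have $|z_I(\theta)|>3\sqrt\ell$.
- **(R2)** For some $s$ and $g$, one of the first $e^{2\ell/s}$ intervals which are $(s,g)$-flagged for $\theta$ has $|z_I(\theta)|>4\sqrt{\ell/s}$.
- **(R3)** For some dyadic $\delta\in[h,n^{-1/3}]$ and integer $u\in[8,\sqrt\ell]$, more than a fraction $e^{-u}$ of the dyadic intervals of length $\delta$ have $|z_I(\theta)|>u$.

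Let $C_n$ be the event that $\underline\theta$ is rejected. Rule (R1) is a standard scan, and (R2) is needed only for composite nulls. Rule (R3), a count in the spirit of Donoho and Jin (2004), is needed only for $p<6$. The test does not depend on $L$, $\varepsilon$ or $p$.

For dyadic averages, we add level-dependent thresholds, as in Dümbgen and Spokoiny (2001). Given $M_n\to\infty$, set $\omega_n=M_n^{1/2}\wedge\ell^{1/4}$. Let $C_n'$ be the union of $C_n$ with the event that $|z_I(\underline\theta)|>\omega_n\sqrt{1+j}$ for some dyadic $I$ of length $2^{-j}\ge n^{-1/2}$. Finally, put
$$D_j=\max_{|I|=2^{-j}}2^{j/2}\Big|\int_IS_t(\hat\theta)\,dt\Big|,$$
with the maximum taken over dyadic intervals.

**Theorem 1.** *Let Assumption 1 hold, and let $M_n\to\infty$.*

1. *Under $H_0$, both $\mathbb P[C_n]$ and $\mathbb P[C_n']$ tend to zero uniformly.*
2. *Given also Assumption 2, $C_n$ detects $\{\|S(\hat\theta)\|_p\ge M_n\rho_{n,p}\}$ for $p=\infty$ and for $1\le p<6$. For $6\le p<\infty$, it does so with $\rho_{n,p}$ multiplied by $\ell^{1/p}$.*
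3. *If $\Theta$ is a single point, $C_n$ detects $\{\|S(\hat\theta)\|_p\ge M_n\rho_{n,p}\}$ for every $1\le p\le\infty$, without Assumption 2.*
4. *$C_n'$ detects the event that $D_j\ge M_n((1+j)/n)^{1/2}$ for some $j$ with $2^j\le n^{1/2}$.*

In particular, part 4 removes the logarithm from Bull's rate in a fixed direction. The rates $\rho_{n,p}$, with their elbow at $p=6$, resemble those for estimating a function with a square-integrable derivative (Donoho et al., 1995). We next show that they cannot be improved.

**Theorem 2.** *Let Assumptions 1 and 2 hold with $L$ sufficiently large, and take the simple null $\mu\equiv0$, $\sigma\equiv1$. The following events are undetectable:*

1. *$\{\|S\|_p\ge K\rho_{n,p}\}$, for $6\le p\le\infty$ and any constant $K$;*
2. *$\{\|S\|_p\ge\frac12\rho_{n,p}\}$, for $1\le p<6$;*
3. *$\{D_{j_n}\ge\delta_n((1+j_n)/n)^{1/2}\}$, for any $\delta_n\to0$ and any $j_n\ge0$ with $2^{-j_n}\ge h$.*

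The proof applies along any subsequence. Hence a sequence $\rho_n$ is a supremum-norm detection rate for the class of problems satisfying Assumptions 1 and 2 **if and only if $\rho_n/(\log n/n)^{1/4}\to\infty$**.

One might hope to remove Assumption 2 for composite nulls as well. Our last result shows that even the exponent $1/4$ is then unattainable.

**Theorem 3.** *There is a composite model for which, under Assumption 1 alone, $\{\|S(\hat\theta)\|_\infty\ge n^{-c}\}$ is undetectable for every $c>3/13$.*

Two questions remain open for composite nulls. For $6\le p<\infty$, our bounds differ by a factor $(\log n)^{1/p}$. Without Assumption 2, we do not determine the correct exponent. Our results are also purely asymptotic, and the thresholds have not been tuned for finite samples.

## 4 Proofs

We state some technical results in Section 4.1, give the main proofs in Section 4.2, and prove the technical results in Section 4.3.

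### 4.1 Technical results

We begin by localising. Write $\Xi_I=\sum_{t_i\in I}|\hat X_i-X_{t_i}|^2$. Let $\Omega_R$ be the event that
$$|\hat\theta|\le R,\qquad \Xi_{[0,1)}\le R,\qquad \int_0^1|W_t-W_{\lfloor nt\rfloor/n}|^2dt\le R/n,$$
that $\sum_{t_i\in I}Y_i^2\le Rn_I$ for all dyadic $I$ with $|I|\ge n^{-1/2}$, and, under $H_0$, that $|\hat\theta-\theta_0|\le Rn^{-1/2}$.

As $R\to\infty$, we have $\mathbb P[\Omega_R]\to1$ uniformly in $n$. For the condition on the $Y_i^2$, apply Chebyshev's inequality to the martingale $\sum(Y_i^2-\mathbb E[Y_i^2\mid\mathcal F_{t_i}])$ on each of the $O(n^{1/2})$ shortest intervals. The other conditions follow from Assumption 1 and Markov's inequality.

We may thus fix $R$. A statement holds *w.h.p.* if the probability that it fails on $\Omega_R$ tends to zero uniformly. Only boundedly many unit cubes can contain $\hat\theta$, so we fix one and treat $\Theta_n$ as deterministic. Constants $C$ may depend on $R$, $p$ and the class of experiments, and $n$ is always large.

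Set
$$M=M_n^{1/8}\wedge\log\ell,\qquad r_k=M^kr,\qquad y=r_5.$$
Then $Cr_k\le r_{k+1}$ for any constant $C$. We extend $W$ and $S$ by constants after time 1, and note that $|S_t(\theta)-S_u(\theta)|\le C(|W_t-W_u|+|t-u|)$. Let $\mathcal F_I$ be the $\sigma$-algebra at the first grid time in $I$, and $\bar S_I(\theta)$ the mean of $S(\theta)$ over the grid times in $I$.

**Lemma 1.**

1. *For a stopping time $\tau$ taking finitely many values, and $\delta\le1$,*
$$\mathbb P\Big[\sup_{\tau\le t\le\tau+\delta}|W_t-W_\tau|>x\ \Big|\ \mathcal F_\tau\Big]\le C\delta/x^2.$$
2. *If each of $K$ successive events has conditional probability at most $\pi$ given the earlier ones, then at least $k$ occur with probability at most $(eK\pi/k)^k$.*

**Lemma 2.** *For dyadic $I$ with $|I|\ge n^{-1/2}$ and $\theta\in\Theta_n$, there are variables $\xi_I(\theta)$, measurable at the first grid time after $I$, with the following properties. Write $\xi_I^*=\max_\theta|\xi_I(\theta)|$.*

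1. *W.h.p., for all $I$ and $\theta$,*
$$|z_I(\theta)-n_I^{1/2}\bar S_I(\theta)-\xi_I(\theta)|\le C(|I|+\Xi_I)^{1/2}\le C,$$
*and replacing each $\hat X_i$ by $X_{t_i}$ changes $\hat\mu_I(\theta)$ by at most $Cn^{-1/4}$.*
2. *For $1\le u\le\ell$, we have $\mathbb P[\xi_I^*>Cu\mid\mathcal F_I]\le e^{-u^2}$. Under $H_0$, if $\theta-\theta_0=O(n^{-1/2})$, also $\mathbb P[|\xi_I(\theta)|>u\mid\mathcal F_I]\le2e^{-u^2/3}$.*
3. *W.h.p., $\xi_I^*\le C\sqrt\ell$ for all $I$. Moreover, for each length in $[h,n^{-1/3}]$ and each $u>0$, at most a fraction $Ce^{-u/C}$ of the intervals have $\xi_I^*>u$.*

Under Assumption 2, let $N(\theta)$ be the continuous martingale part of $S(\theta)$. Call a jump of $W$ *big* if its size exceeds $r_1$.

**Lemma 3.** *Let Assumption 2 hold. There is a map $\theta\mapsto\theta^\circ$ on $\Theta_n$, taking at most $C\ell^d$ values in $\Theta_n$, such that w.h.p. the following hold for all $\theta\in\Theta_n$.*

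1. *Big jumps are more than $5h$ apart. If $u<v\le u+5h$ and $(u,v]$ contains no big jump, then $S(\theta)-N(\theta^\circ)$ oscillates by at most $Cr_1$ on $[u,v]$.*
2. *$N(\theta)$ oscillates by at most $r$ on intervals of length $1/n$. Each $u\in[0,1]$ is within $1/n$ of a grid time $t$ with $|S_t(\theta)-S_u(\theta)|\le Cr_1$.*

For dyadic $s\in[1,s_*]$, call a grid time $t$ *$s$-regular* if $|W_u-W_t|\le r_1$ on $[t,t+3h/s]$, and $\xi_I^*\le M\sqrt{\ell/s}$ for each dyadic $I\subseteq[t,t+3h/s]$ of length $h/s$.

**Lemma 4.** *Let Assumption 2 hold, and let $\tau$ be a grid-valued stopping time. The probability that some grid time in $[\tau,\tau+3h)$ is not $s$-regular is at most*
$$Cs\big(e^{-M^2s/C}+e^{-\ell^{3/4}}\big)+Cr.$$

Our last lemma concerns crossings. Given $\theta$, write $S_i=S_{t_i}(\theta)$, $\Delta_i=S_{i+1}-S_i$, and
$$\Lambda(x)=n^{-1}\#\{i<n:|S_i|>x\}.$$
A *downcrossing* is a passage from above $4x$ to at most $2x$. Let $U(x)$ be the total number of downcrossings made by $(S_i)$ and $(-S_i)$. A *level* is a number $x=2^an^{-1/3}\le y$, with $a\ge0$ an integer.

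**Lemma 5.**

1. *Under Assumption 2, w.h.p., for all levels $x$ and all $\theta\in\Theta_n$ with $\max_i|S_i|\le y$,*
$$xU(x)\le C(\Lambda(2x)+y\ell).$$
2. *Fix $\theta$. There are adapted variables $G_i(x)$, with $|G_i(x)|\le1_{\{|S_i|>2x\}}$, such that $2xU(x)\le2y-\sum_iG_i(x)\Delta_i$ whenever $\max_i|S_i|\le y$. For any adapted $G_i$ and $v,z>0$,*
$$\mathbb P\Big[\Big|\sum_iG_i\Delta_i\Big|>z,\ n^{-1}\sum_iG_i^2\le v\Big]\le Cv/z^2.\tag{1}$$

### 4.2 Main proofs

We begin with the key step, which bounds the signal at all accepted parameters simultaneously.

**Lemma 6.** *Suppose that Assumption 2 holds, or that $\Theta$ is a single point. Then w.h.p. every accepted $\theta\in\Theta_n$ satisfies $\|S(\theta)\|_\infty\le y$.*

*Proof.* We work on the events of Lemma 2. An interval of length $2h$ contains a window $I$, and $n_I^{1/2}r_1\ge M\sqrt\ell/2$. Hence, for $[t,t+2h]\subseteq[0,1]$,
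$$\text{if } S(\theta)\ge r_1\text{ on }[t,t+2h],\text{ or }S(\theta)\le-r_1\text{ there, then }\theta\notin A_{t+2h}.\tag{2}$$
Call a time $\tau$ *calm* if $|W_t-W_\tau|\le r_1$ on $[\tau,\tau+2h]$. By Lemma 1, a finitely-valued stopping time fails to be calm with conditional probability at most $C/M^2$. By the same lemma, w.h.p. $W$ oscillates by at most $r_1$ on $[1-10h,1]$.

If $\Theta$ is a single point, take any finite set of times, and let $\tau$ be the first of them at which $|S|\ge r_2$. If $\tau$ is calm, then $\theta$ is rejected by (2), applied at $\tau\wedge(1-2h)$. The exceptional probability does not depend on the finite set, so the result follows by right-continuity.

Now let Assumption 2 hold, and work also on the event of Lemma 3. Given an adapted set $\Gamma$ of grid times, define its *episodes* by
$$\tau_1=\min\Gamma,\qquad\tau_{k+1}=\min\{t\in\Gamma:t\ge\tau_k+3h\}.$$
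These are stopping times, and the intervals $[\tau_k,\tau_k+3h)$ cover $\Gamma$. Whether $\tau_k$ is calm is known by time $\tau_{k+1}$.

*Step 1: each parameter is rarely wrong while it survives.* Call a grid time $t$ *large* for $\theta$ if $|S_t(\theta)|\ge r_2$ and $\theta\in A_{t-h}$. By (2), a calm episode of large times must be the last one. The first $\lceil(d+1)\ell\rceil$ episodes all occur and fail to be calm with probability at most $n^{-d-1}$. So w.h.p., for every $\theta\in\Theta_n$, the large times are covered by $C\ell$ intervals of length $3h$.

*Step 2: there are few flags.* Fix the dyadic $g\in[r_3,2r_3)$, and let $\theta\in A_1$. We have
$$\mu(\theta',t,X_t)-\mu(\theta,t,X_t)=\sigma(\theta,t,X_t)S_t(\theta)-\sigma(\theta',t,X_t)S_t(\theta').\tag{3}$$
Thus if $\theta'\in A_{I''}$ and $|\hat\mu_{I'}(\theta')-\hat\mu_{I'}(\theta)|>g$, then $I'$ contains a large time for $\theta$ or for $\theta'$. By Step 1, each parameter has large times in at most $Cs\ell$ of the intervals $I'$.

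Discard the flagged intervals for which $I'$ contains a large time for $\theta$. Sort the rest into at most $C\ell$ groups, according to the integer $a$ with $2^a\le|A_{I''}|<2^{a+1}$. Fewer than $2^{a+1}$ parameters occur within a group, as the sets $A_t$ are nested. Each flagged interval in the group gives at least $e^{-\ell/s}2^a$ pairs $(I',\theta')$ such that $I'$ contains a large time for $\theta'$. The group therefore has at most $Cs\ell e^{\ell/s}$ members.

Since $\ell/s\ge\ell^{3/4}$, the total number of flags is at most $Cs\ell^2e^{\ell/s}\le e^{2\ell/s}$. So (R2) examines every $(s,g)$-flagged interval.

*Step 3: times when nearly all survivors are wrong are regular.* For dyadic $s\in[1,s_*)$, call a grid time $t$ *$s$-unanimous* if fewer than $e^{-\ell/(2s)}|A_t|$ points $\theta'\in A_t$ have $|S_t(\theta')|<r_2$. This requires $A_t\ne\emptyset$.

By (2), between a calm episode of such times and the next episode, $|A_t|$ is multiplied by at most $e^{-\ell/(2s)}$. As $|A_0|\le n^d$, there are at most $2ds+1$ calm episodes. If there are $4ds+2$ episodes or more, at least half of the first $4ds+2$ thus fail to be calm. By Lemma 1, this has probability at most $(C/M^2)^{2ds+1}$, whose sum over $s$ tends to zero.

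Apply Lemma 4 to the first $4ds+2$ episodes, for each $s$. The total failure probability is at most
$$C\sum_s\big(s^2e^{-M^2s/C}+s^2e^{-\ell^{3/4}}+sr\big)\to0.$$
So w.h.p., for each $s$, every $s$-unanimous time is $s$-regular.

*Step 4: times when the martingale part moves are regular.* Call a grid time $t$ *active* for $\theta^\circ$ if $t\le2h$, or if $N(\theta^\circ)$ oscillates by at least $r_3$ on $[t-2h,t]$. Apply Lemma 4 with $s=s_*$ to the first $\ell^2$ episodes of active times, for each of the $C\ell^d$ values of $\theta^\circ$. Since $s_*\ge\ell^{1/4}/2$, w.h.p. all grid times covered by these episodes are $s_*$-regular.

Let $\theta\in A_1$, and let $t>2h$ be active for $\theta^\circ$. Split $[t-2h,t]$ at its big jump, if it has one. By continuity, $N(\theta^\circ)$ oscillates by at least $r_3/2$ on one of the pieces. By Lemma 3, $|S(\theta)|\ge r_3/5$ somewhere on that piece, so $\theta$ has a large time within $3h$ of $t$.

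By Step 1, $\theta^\circ$ therefore has at most $C\ell\le\ell^2$ episodes of active times. Hence for $\theta\in A_1$, all times active for $\theta^\circ$ are $s_*$-regular.

*Step 5: a large signal is large at a regular time.* Suppose that $\theta$ is accepted, so $\theta\in A_1$, but $\|S(\theta)\|_\infty>r_5$. By Lemma 3 and our bound on $[1-10h,1]$, there is a grid time $t\le1-9h$ with $|S_t(\theta)|\ge r_5/2$.

If $t$ is not active, let $t'$ be the first later grid time which is active or at least $t+2h$. Both $t$ and $t'-1/n$ are inactive, so $N(\theta^\circ)$ oscillates by at most $3r_3$ on $[t-2h,t']$.

If $(t,t']$ contained a big jump, then $(t-2h,t]$ would contain none. Then $S(\theta)$ would oscillate by at most $4r_3$ on $[t-2h,t]$, contradicting (2). So there is no such jump, and $S(\theta)$ oscillates by at most $4r_3$ on $[t,t']$. By (2) again, $t'<t+2h$, and so $t'$ is active.

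In either case we have found an $s_*$-regular time, which we rename $t$, with $t\le1-6h$ and $|S_t(\theta)|\ge r_4$.

*Step 6: conclusion.* Let $b$ be the fraction of $\theta'\in A_t$ with $|S_t(\theta')|<r_2$. Let $s$ be the largest dyadic number in $[2,s_*]$ with $b\ge e^{-\ell/s}$, or $s=1$ if there is none. If $s<s_*$, then $t$ is $s$-unanimous. So in every case $t$ is $s$-regular.

On $[t,t+3h/s]$, the process $S(\theta)$ thus has constant sign and modulus at least $r_4/2$. If $s=1$, this contradicts (2).

Otherwise, take consecutive dyadic intervals $I''\ni t$, $I'$ and $I$ of length $h/s$. Then $A_{I''}=A_t$, and each $\theta'$ counted by $b$ has $|S(\theta')|\le2r_2$ on $I'$. By (3) and Lemma 2,
$$|\hat\mu_{I'}(\theta')-\hat\mu_{I'}(\theta)|\ge r_4/C-Cr_2>g.$$
So $I$ is flagged, and by Step 2 it is examined by (R2). But regularity gives
$$|z_I(\theta)|\ge(M^4/C-M)\sqrt{\ell/s}-C>4\sqrt{\ell/s}.$$
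Thus $\theta$ is rejected, a contradiction. ∎

We may now prove our upper bounds.

*Proof of Theorem 1.* **Parts 1 and 4.** Under $H_0$, $\underline\theta$ is one of at most $C$ fixed points within $Cn^{-1/2}$ of $\theta_0$. Fix such a point $\theta$. Then $S(\theta)=O(n^{-1/2})$, so w.h.p.
$$|z_I(\theta)-\xi_I(\theta)|\le C(|I|+\Xi_I)^{1/2}\le C.$$

Rule (R1) then requires $|\xi_I(\theta)|>2\sqrt\ell$ for one of $O(n^{1/2})$ intervals, which has probability $O(n^{1/2-4/3})$. Flags are $\mathcal F_I$-measurable, so for each of the $O(\ell^2)$ pairs $(s,g)$, rule (R2) has probability at most $2e^{2\ell/s}e^{-3\ell/s}\le2e^{-\ell^{3/4}}$.

For (R3), all but $C$ intervals of each length $\delta\le n^{-1/3}$ have $|z_I(\theta)-\xi_I(\theta)|\le1$. Rejection then requires $k=\lceil e^{-u}/(2\delta)\rceil\ge n^{1/4}$ intervals with $|\xi_I(\theta)|>u-1$. Each such event has conditional probability at most $2e^{-(u-1)^2/3}\le e^{-u-3}$. Lemma 1 bounds the probability by $(2e^{-2})^k$, and summing over $\delta$ and $u$ gives $\mathbb P[C_n]\to0$.

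Under either hypothesis, $\xi_I^*\le\frac12\omega_n\sqrt{1+j}$ for all $I$ and $j$, except with probability $\sum_j2^je^{-\omega_n^2(1+j)/C}\to0$. Under $H_0$, this gives $\mathbb P[C_n']\to0$. Under $H_1$, it shows that off $C_n'$ we have $n_I^{1/2}|\bar S_I(\underline\theta)|\le2\omega_n\sqrt{1+j}$.

On $\Omega_R$, the step function $S_{\lfloor nt\rfloor/n}(\underline\theta)$ is within $Cn^{-1/2}$ of $S(\hat\theta)$ in $L^2$. By Cauchy–Schwarz, $D_j\le C\omega_n((1+j)/n)^{1/2}$ for all $j$ considered, proving part 4.

**Parts 2 and 3.** We have $\|S(\hat\theta)-S(\underline\theta)\|_\infty\le Cn^{-1/2}$, so it suffices to bound $S(\theta)$ for accepted $\theta$. The case $p=\infty$ is Lemma 6, and we may now assume $\|S(\theta)\|_\infty\le y$.

By monotonicity of norms, we may also assume $p\ge2$. Replacing $S(\theta)$ by its step function causes an error whose $p$th power in $L^p$ is at most $Cy^{p-2}/n$. This is $o(n^{-p/3})$ for $p<6$, and always $O(y^{p+2})$. It thus suffices to bound $n^{-1}\sum_{i<n}|S_i|^p$.

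For dyadic $\delta\in[h,1]$, let $\pi(\delta,x)$ be the fraction of dyadic intervals of length $\delta$ with $|\bar S_I|>2x$. By acceptance and Lemma 2,
$$\pi(\delta,x)=0\ \text{ if }x\sqrt{n\delta}>C\sqrt\ell,\qquad \pi(\delta,x)\le Ce^{-x\sqrt{n\delta}/C}\ \text{ if }\delta\le n^{-1/3}.\tag{4}$$
Suppose an interval has $|\bar S_I|\le2x$, but contains a point with $|S_i|>4x$. Then it contains an upcrossing or downcrossing of $[2x,4x]$ by $S$ or $-S$. There are at most $2U(x)+2$ such intervals, so
$$\Lambda(4x)\le2\pi(\delta,x)+C\delta(1+U(x)).\tag{5}$$

*The case $p\ge6$.* Let $\Phi=n^{-1}\sum_{i<n}S_i^6$. At each level $x$, take the dyadic $\delta\in[1,2)\,y^2r^2/x^2$. It lies in $[h,1]$, and $\pi(\delta,x)=0$ by (4). Summing (5) over levels gives
$$\Phi\le Cn^{-2}+C\sum_xx^6\Lambda(4x)\le Cy^2r^2\Big(y^4+\sum_xx^4U(x)\Big).$$

Under Assumption 2, Lemma 5 gives
$$\sum_xx^4U(x)\le Cn^{-1}\sum_{i<n}|S_i|^3+C\ell y^4\le C(\Phi^{1/2}+\ell y^4).$$
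Hence $\Phi\le C\ell y^8$.

For a simple null, put $G_i=\sum_xx^3G_i(x)$. Then $n^{-1}\sum_iG_i^2\le C\Phi$, and $\sum_xx^4U(x)\le Cy^4+|\sum_iG_i\Delta_i|$. If $2^ky^8<\Phi\le2^{k+1}y^8$ for some $k\ge0$, we must have $|\sum_iG_i\Delta_i|\ge2^kM^{10}y^4/C$. By (1), this has probability at most $C2^{-k}M^{-20}$. So $\Phi\le y^8$ w.h.p.

Both claims now follow from $n^{-1}\sum_{i<n}|S_i|^p\le y^{p-6}\Phi$, since $y^{1+2/p}\le M^7\rho_{n,p}$.

*The case $p<6$.* Fix $0<\eta<(6-p)/4$. At every level $x=2^an^{-1/3}$, we have $y\ell\le2^{\eta a}8^{-a}$. Indeed, $y\ell8^a\le1$ if $2^a\le n^{1/13}$, and otherwise $y\ell8^a\le ny^4\ell=M^{20}\ell^2\le2^{\eta a}$.

We claim that w.h.p., at every level,
$$x(1+U(x))\le CM2^{\eta a}\big(\Lambda(2x)^{1/2}+8^{-a}\big).\tag{6}$$
Under Assumption 2, this follows from Lemma 5, as $\Lambda\le1$. For a simple null, apply (1) to $G_i(x)$, with $v=4^k64^{-a}$ for $0\le k\le3a$, and $z=M2^{\eta a}v^{1/2}$. The total failure probability is at most $CM^{-2}\sum_a(3a+1)4^{-\eta a}\to0$. Taking the least such $v\ge\Lambda(2x)$ gives (6).

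For $a\ge6$, take the dyadic $\delta\in[1,2)\,a^4/(nx^2)$. It lies in $[h,n^{-1/3}]$, and satisfies $\delta/x\le2a^48^{-a}$. Writing $\Lambda_a=\Lambda(2^an^{-1/3})$, we obtain from (4)–(6) that
$$\Lambda_{a+2}\le Ce^{-a^2/C}+CMa^42^{(\eta-3)a}\big(\Lambda_{a+1}^{1/2}+8^{-a}\big)\le CM2^{(2\eta-3)a}\big(\Lambda_{a+1}^{1/2}+8^{-a}\big).$$
Beyond the last level, the left side is zero. Starting from $\Lambda_a\le1$, induction gives $\Lambda_a\le C'M^22^{-(6-4\eta)a}$ for a sufficiently large constant $C'$. Therefore
$$n^{-1}\sum_{i<n}|S_i|^p\le Cn^{-p/3}\Big(1+\sum_a2^{ap}\Lambda_a\Big)\le CM^2n^{-p/3}.\qquad∎$$

We next prove the lower bounds.

*Proof of Theorem 2.* We take $X=\hat X=0$, so $S_t=\mu_t$. Let $\mathbb P_0$ be the null law under which the $Y_i$ are independent standard Gaussians.

**Parts 1 and 3.** We hide a Brownian excursion at a random location. Fix $\gamma\ge1$, a dyadic $T\in[1/n,1]$, and $0<x\le1\wedge\gamma\sqrt T$. Let $k$ be $\mathcal F_0$-measurable and uniform on $\{0,\dots,1/T-1\}$. For a Brownian motion $B$, put $\beta_u=T^{-1/2}(B_{(k+u)T}-B_{kT})$.

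Let $\zeta$ be the first time at which either $|\beta_u|=2\gamma$, or $u\ge\frac12$ and $\beta_u=0$. Set $\mu_t=0$ for $t\le kT$, and $\mu_{(k+u)T}=(x/\gamma)\beta_{u\wedge\zeta}$. Let $Y_i$ be $\mu_{t_i}$ plus independent standard Gaussian noise. The volatility of $\mu$ is at most one, so both assumptions hold.

Let $G$ be the event that $\beta\ge\gamma$ on $[\frac14,\frac12]$, $\zeta<1$ and $\beta_\zeta=0$. It is independent of $k$, and its probability is positive and depends only on $\gamma$. On $G$, the signal is supported in $[kT,(k+1)T)$ and bounded by $2x$. It is at least $x$ on a dyadic interval of length $T/4$.

Given $G$, the likelihood ratio of the data against $\mathbb P_0$ is $T\sum_kL_k$, where $L_k$ depends only on observations in the $k$th interval. Under $\mathbb P_0$, the $L_k$ are independent with mean one, and $\mathbb E_0L_k^2\le e^{8nTx^2}$ by Jensen's inequality. So if
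$$T(e^{8nTx^2}-1)\to0,\tag{7}$$
then any test satisfies $\mathbb P[G\setminus C_n]\ge\mathbb P[G](1-\mathbb P_0[C_n]-o(1))$.

For part 1, fix a small $\epsilon>0$. Take $T\in[\epsilon r^2,2\epsilon r^2)$, $x^2=\ell/(32nT)$ and $\gamma=1/\epsilon$. Then (7) holds, since $Tn^{1/4}\to0$. On $G$,
$$\|S\|_p\ge x(T/4)^{1/p}\ge\epsilon^{1/p-1/2}r^{1+2/p}/C,$$
which exceeds $K\rho_{n,p}$ if $\epsilon$ is small enough.

For part 3 with $j=j_n\ge2$, take $T=2^{2-j}$, $x=\delta_n2^{j/2}((1+j)/n)^{1/2}$ and $\gamma=1$. We have $x^2/T\le C\delta_n^2$, because $2^{-j}\ge h$. The left side of (7) is $2^{2-j}(e^{32\delta_n^2(1+j)}-1)\le C\delta_n^2$. On $G$, we have $D_j\ge2^{-j/2}x$, as required. For $j\le1$, the constant signal $2\delta_nn^{-1/2}$ suffices.

**Part 2.** We use feedback from the noise to make a signal exactly invisible. The time-reversal argument is that of the Brownian Burke theorem (O'Connell and Yor, 2001). Liu (2026) also uses characteristics which react to the observations, in lower bounds for a different problem.

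Let $a=n^{1/6}$, and let $Q$ be the stationary solution of
$$dQ_t=-a\psi_t\,dt+dB_t,\qquad\psi_t=\tanh(aQ_t).$$
Set
$$\mu_t=-2n^{-1/3}\psi_t,\qquad Y_i=n\int_{t_i}^{t_{i+1}}\mu_t\,dt+\sqrt n(B_{t_{i+1}}-B_{t_i}).$$
By Itô's formula, $d\psi=a(1-\psi^2)\,dB-2a^2\psi(1-\psi^2)\,dt$. So $\mu$ has drift at most 4 and volatility at most 2, and both assumptions hold.

The $Y_i$ are $\sqrt n$ times the increments of
$$\tilde B_t=B_t-2a\int_0^t\psi_u\,du=Q_t-Q_0-a\int_0^t\psi_u\,du.$$
A stationary one-dimensional diffusion is reversible. Hence
$$\hat B_t=Q_{1-t}-Q_1+a\int_0^t\psi_{1-u}\,du$$
is a Brownian motion, and so is $\tilde B_t=\hat B_{1-t}-\hat B_1$. The data thus have exactly the law $\mathbb P_0$.

The process $aQ_{t/a^2}$ is an ergodic diffusion whose law does not depend on $n$. Its stationary density is $\frac12\operatorname{sech}^2$, so $\psi_t$ is uniform on $(-1,1)$. By the ergodic theorem, $n^{1/3}\|S\|_1\to1$ in probability. Since $\|S\|_p\ge\|S\|_1$, the result follows. ∎

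*Proof of Theorem 3.* Take $\Theta=[0,1]\times\{-1,1\}$, $\sigma=1$ and
$$\mu(\theta,t,x)=\theta_2\,x\,(t-\theta_1)_+^2.$$
The covariates are observed exactly, and the $Y_i$ have independent standard Gaussian noise. Divide $[0,\frac12)$ into $K=\lceil n^{1/13}\ell\rceil$ slots of length $w=1/(2K)$.

In each slot, independently, $X$ starts at zero. During the middle third it jumps to $w/\ell$ at rate $\ell/w$, at most once, and then returns to zero at unit speed. Write $\tau_k$ for the jump time in slot $k$, where $0\le k<K$. The jump occurs with probability $1-e^{-\ell/3}$. After time $\frac12$, we set $X=0$.

Independently, let the $e_k$ be independent exponential variables with mean $w^6$, and let $\theta_2$ be a uniform sign. Let $k^*$ be the first $k$ with $e_k\le w^7$, which exists with probability $1-e^{-1/2}$. Set $\theta_1=k^*w$, or $\theta_1=1$ if $k^*$ does not exist. We also include the covariates $\theta(t-\frac12)_+$, so that $\hat\theta=\theta$ is a function of the data.

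Put $\mu^0_t=\mu(\theta,t,X_t)$. Given $\theta$, this is a null model satisfying Assumption 1. Let $\mu^1$ equal $\mu^0$, except that it is zero on $[\tau_{k^*},\tau_{k^*}+e_{k^*})$ when this interval is defined.

To see that $\mu^1$ satisfies Assumption 1, use the following filtration. After each jump $\tau_k$, we watch the clock $e_k$ for a time $w^7$. In a slot with no jump, we reveal $e_k$ at the end of the middle third. We reveal $\theta$ as soon as $k^*$ is found, and at time $\frac12$ at the latest.

Until $\theta$ is revealed, $\mu^1=0$. While a clock runs, $\mu^1$ jumps at rate $w^{-6}$, by a symmetric amount of size at most $w^3$. This contributes no drift, and a second moment of at most one per unit time. Once $\theta$ is revealed, $\mu^1=\mu^0$. So Assumption 1 holds.

With probability tending to $1-e^{-1/2}$, the alternative $\mu^1$ has
$$\|S(\hat\theta)\|_\infty\ge|\mu^0_{\tau_{k^*}}|\ge w^3/(9\ell)\ge n^{-c}.$$
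On the other hand,
$$\sum_i(\mu^1_{t_i}-\mu^0_{t_i})^2\le w^6(nw^7+1)\to0.$$
Given all the latent variables, the two laws of the data are therefore close in total variation. For any test of size at most $\alpha<1$, we obtain
$$\mathbb P[\{\|S(\hat\theta)\|_\infty\ge n^{-c}\}\setminus C_n]\ge(1-e^{-1/2})(1-\alpha)-o(1).\qquad∎$$

### 4.3 Technical proofs

*Proof of Lemma 1.* For part 1, it suffices to take $\tau$ deterministic. Along any finite partition of $[\tau,\tau+\delta]$, the Doob decomposition of $W$ has a predictable part bounded by $L\delta$. Its martingale part has conditional second moment at most $L\delta$. Apply Doob's inequality, then refine the partition and use right-continuity. Part 2 is a union bound over the $\binom Kk\le(eK/k)^k$ subsets. ∎

*Proof of Lemma 2.* Let $\epsilon_i=Y_i-\mathbb E[Y_i\mid\mathcal F_{t_i}]$ and $\kappa=n^{1/4}\ell^{-2}$. By the moment bound, w.h.p. $\max_i|\epsilon_i|\le\kappa$. Let $\tilde\epsilon_i$ be $\epsilon_i1_{\{|\epsilon_i|\le\kappa\}}$ minus its conditional mean, which is $O(\kappa^{-3})=O(n^{-1/2})$. Define
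$$\xi_I(\theta)=n_I^{-1/2}\sum_{t_i\in I}\tilde\epsilon_i/\sigma(\theta,t_i,X_{t_i}).$$

W.h.p., the $i$th summand of $z_I(\theta)$ differs from $S_{t_i}(\theta)+\tilde\epsilon_i/\sigma(\theta,t_i,X_{t_i})$ by at most
$$C\big(n^{-1/2}+(1+|Y_i|)\,|\hat X_i-X_{t_i}|\big).$$
Both claims of part 1 follow by Cauchy–Schwarz on $\Omega_R$.

We now use the inequality of Freedman (1975). If martingale differences are bounded by $b$, and their conditional variances sum to at most $v$, then their sum exceeds $x$ in modulus with probability at most $2\exp(-x^2/(2v+2bx/3))$.

Here $\kappa/\sqrt{n_I}\le C\ell^{-2}$. Under $H_0$, the terms $\tilde\epsilon_i/\sigma(\theta,t_i,X_{t_i})$ have conditional variance at most $1+o(1)$, which gives the second claim of part 2. In general, for adapted weights $|w_i|\le w$ and $0<v\le\ell^2$,
$$\mathbb P\Big[\Big|n_I^{-1/2}\sum_{t_i\in I}w_i\tilde\epsilon_i\Big|>Cwv\ \Big|\ \mathcal F_I\Big]\le2e^{-v^2}.\tag{8}$$

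Choose $2^{-k}$-nets of $\Theta_n$ with at most $C2^{dk}$ points, for $0\le k\le C\ell$, the last being $\Theta_n$ itself. Link each point to a nearest point of the preceding net. The increment of $\xi_I$ along a link at stage $k$ has the form (8), with $w=C2^{-k}$.

Apply (8) with $v=u+C_1\sqrt{k+1}$ to every link, and to every point of the first net. For $C_1$ large, the probabilities sum to at most $e^{-u^2}$, while the thresholds along any chain sum to at most $Cu$. This proves part 2.

The first claim of part 3 is a union bound. For the second, fix a length $\delta$ and an integer $u\in[3,\sqrt\ell]$, and let $k=\lceil e^{-u}/\delta\rceil\ge n^{1/4}$. By Lemma 1, at least $k$ intervals have $\xi_I^*>Cu$ with probability at most $(e^{1+u-u^2})^k\le e^{-k}$. Sum over $\delta$ and $u$, and use the first claim for larger $u$. ∎

*Proof of Lemma 3.* Write $S_t(\theta)=F_\theta(t,W_t)$ and $H_t=t+\sum_{u\le t}|\Delta W_u|$. By Itô's formula,
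$$N_t(\theta)=\int_0^t\nabla_wF_\theta(u,W_{u-})\cdot dV_u,\qquad |d(S(\theta)-N(\theta))|\le C\,dH.\tag{9}$$

On bounded sets, $F_\theta-F_{\theta'}$ is $O(|\theta-\theta'|)$ and has bounded second derivatives in $w$. Taylor's theorem, with a step of length $|\theta-\theta'|^{1/2}$, gives $|\nabla_w(F_\theta-F_{\theta'})|\le C|\theta-\theta'|^{1/2}$.

Let $\theta^\circ$ be a nearest point to $\theta$ in a $1/\ell$-net of $\Theta_n$. Then $d\langle N(\theta)-N(\theta^\circ)\rangle\le C\ell^{-1}dt$. Apply the exponential inequality for continuous martingales, with a union bound over windows and $\Theta_n$. W.h.p., $N(\theta)-N(\theta^\circ)$ then oscillates by at most $C\sqrt h\le Cr$ on every window. The same argument shows that $N(\theta)$ oscillates by at most $r$ on intervals of length $1/n$.

Big jumps have intensity at most $L/r_1$. The expected number of pairs within $5h$ of each other is thus at most $Ch/r_1^2\le C/M^2$.

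Let $\Sigma$ be the total size of the other jumps in a given window, and put $\lambda=\ell/(8r_1)$. By convexity, $e^{\lambda x}-1\le n^{1/8}x/r_1$ for $0\le x\le r_1$. Hence
$$\mathbb Ee^{\lambda\Sigma}\le\exp(Lhn^{1/8}/r_1)\le2,$$
and $\mathbb P[\Sigma>8r_1]\le2/n$. A union bound over the $O(n^{1/2})$ windows, together with (9), proves part 1.

For the last claim of part 2, at least one of the two grid times adjacent to $u$ is not separated from it by a big jump. ∎

*Proof of Lemma 4.* The process $H$ increases by more than $r$ on $[\tau,\tau+6h]$ with probability at most $Ch/r\le Cr$. Split this interval into $6s$ pieces of length $h/s$. On each piece, $V$ oscillates by more than $r_1/8$ with probability at most $Ce^{-M^2s/C}$. If none of these events occurs, the required bound on $W$ holds.

At most $6s$ dyadic intervals $I$ of length $h/s$ lie in $[\tau,\tau+6h]$, and the event that a given $I$ does so belongs to $\mathcal F_I$. By Lemma 2, each has $\xi_I^*>M\sqrt{\ell/s}$ with conditional probability at most $e^{-\ell/s}\le e^{-\ell^{3/4}}$. ∎

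*Proof of Lemma 5.* Let $G_i^+$ indicate that a downcrossing by $S$ is in progress at time $i$. That is, the latest value $S_j\notin(2x,4x]$ with $j\le i$ exists and exceeds $4x$. Define $G_i^-$ likewise for $-S$.

For part 2, take $G_i(x)=G_i^+-G_i^-$. A completed downcrossing contributes at most $-2x$ to $\sum_iG_i(x)\Delta_i$. Each of the at most two unfinished ones contributes at most $y$.

Next, Taylor's theorem and Assumption 1 give $|\mathbb E[\Delta_i\mid\mathcal F_{t_i}]|\le C/n$ and $\mathbb E[\Delta_i^2\mid\mathcal F_{t_i}]\le C/n$. Set $G_i$ to zero from the first index at which $n^{-1}\sum_{j\le i}G_j^2>v$. The resulting sum $\sum_iG_i\Delta_i$ has second moment at most $Cv$, which proves (1).

For part 1, let $\tilde\Delta_i$ be $\Delta_i$ clipped to $[-2y,2y]$, and let $\Delta N_i$ be the corresponding increment of $N(\theta)$. By (9),
$$|\tilde\Delta_i-\Delta N_i|\le C(H_{t_{i+1}}-H_{t_i})+|\Delta N_i|^4/y^3.$$
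As $ny^3\ge1$, it follows that $|\mathbb E[\tilde\Delta_i\mid\mathcal F_{t_i}]|\le C/n$.

Set $G_i^+$ to zero once $|S_i|$ has exceeded $y$, and consider
$$\Pi=\prod_{i<n}\Big(1-\frac{G_i^+\tilde\Delta_i}{4y-S_i}\Big).$$
The factors are positive, with conditional means at most $1+CG_i^+/(ny)$. So $\mathbb E[\Pi e^{-C\Lambda(2x)/y}]\le1$. Except with probability $n^{-d-1}$, we thus have
$$\log\Pi\le C\Lambda(2x)/y+(d+1)\ell.$$

If $\max_i|S_i|\le y$, each factor with $G_i^+=1$ equals $(4y-S_{i+1})/(4y-S_i)$, so the product telescopes. A completed downcrossing contributes at least
$$\frac{4y-2x}{4y-4x}\ge1+\frac{x}{2y},$$
and an unfinished one at least $3/4$. This bounds the downcrossings by $S$ as claimed. Treat $-S$ in the same way, and take a union bound over $\Theta_n$ and the $O(\ell)$ levels. ∎
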